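\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\title{Simple Polish groups of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosendal asked for a topologically simple Polish group of bounded geometry which is neither locally compact nor coarsely bounded. For every $n\ge 1$ we construct such a group $G_n$ which is quasi-isometric to $\R^n$. It is a closed group of permutations of a countable dense subset of $\R^n$, it is simple as an abstract group, and it has no non-trivial continuous homomorphism to a locally compact group. Conversely, we show that a simple Polish group of bounded geometry which is generated by a coarsely bounded set either embeds as an abstract group in a locally compact group, or is quasi-isometric to a Euclidean space.
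\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In recent years the methods of geometric group theory have been carried over to groups which are far from locally compact, such as homeomorphism groups and automorphism groups of countable structures. The framework is due to Rosendal, whose book~\cite{ros} is the standard reference. A subset of a Polish group $G$ is \emph{coarsely bounded} if it has finite diameter for every continuous left-invariant pseudometric on $G$. If $G$ is generated by a coarsely bounded set, then the word metrics of all open coarsely bounded generating sets are quasi-isometric, and so $G$ has a well-defined quasi-isometry type.

The groups in this theory which are closest to the locally compact ones are those of \emph{bounded geometry}. This means that there is a coarsely bounded set $B$ such that every coarsely bounded set is covered by finitely many left translates of $B$. Locally compact Polish groups and coarsely bounded groups have bounded geometry for trivial reasons. The basic example of neither kind is the group $\mathrm{Homeo}_{\Z}(\R)$ of increasing homeomorphisms of the line which commute with $t\mapsto t+1$. It is quasi-isometric to $\R$, but it owes this geometry to a normal subgroup: its centre is $\Z$, and the quotient by the centre is coarsely bounded. Rosendal~\cite{ros} posed the problem of finding a topologically simple Polish group of bounded geometry which is neither locally compact nor coarsely bounded.

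The familiar large simple groups do not qualify. For instance, Mann and Rosendal~\cite{mr} showed that the identity component of the homeomorphism group of a closed orientable surface of positive genus contains a coarsely embedded copy of $C[0,1]$, which rules out bounded geometry. Among countable groups, Hyde and Lodha~\cite{hl} found finitely presented simple groups of homeomorphisms of the line with non-trivial homogeneous quasimorphisms. However, no finitely generated simple group is quasi-isometric to $\R^n$ with $n\ge1$, since such a group would be infinite and virtually abelian.

We solve Rosendal's problem with the following groups. Call $V\subseteq\R^n$ \emph{generic} if it is countable and dense, and $u_i-v_i\notin\Z$ for all distinct $u,v\in V$ and all $1\le i\le n$. A map $\varphi$ between subsets of generic sets is a \emph{step map} if
\[
\lfloor \varphi(u)-\varphi(v)\rfloor=\lfloor u-v\rfloor
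\]
for all $u,v$ in its domain, where integer parts are taken in each coordinate. These maps are special cases of the step-isometries of Bonato and Janssen~\cite{bj}; see also~\cite{bbglw}. Let $G_n$ be the group of bijective step maps from a generic set $V\subseteq\R^n$ to itself. It is a closed subgroup of the symmetric group of $V$, and hence is Polish. As $V$ never contains two points which differ by a non-zero integer vector, no non-trivial integer translation belongs to $G_n$.

We prove that $G_n$ does not depend on $V$, has bounded geometry, and is quasi-isometric to $\R^n$; see Theorem~\ref{geometry}. Our main result, Theorem~\ref{simple}, is that $G_n$ has no proper non-trivial normal subgroup, closed or not. The proof adapts the Baire category method of Lascar~\cite{las}, in the form given to it by Tent and Ziegler~\cite{tz}; a version of that method for ordered structures is due to Li~\cite{li}. As a consequence, the geometry of $G_n$ can be read off from the abstract group; see Corollary~\ref{norm}. In Section~\ref{lc} we show that $G_n$ has no non-trivial continuous homomorphism to a locally compact group. We also show there, in Theorem~\ref{converse}, that Euclidean spaces are the only quasi-isometry types available to simple Polish groups of bounded geometry which do not embed in locally compact groups.

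Throughout, $n$ is a positive integer, $\|\cdot\|$ is the maximum norm on $\R^n$, and \emph{simple} means simple as an abstract group. Locally compact groups are Hausdorff. In Sections~\ref{groups} and~\ref{simplicity} we fix a generic set $V\subseteq\R^n$ and a point $o\in V$, and we write $G=G_n$. The pointwise stabilizer of a finite set $A\subseteq V$ is denoted by $G_A$. These subgroups form a basis of neighbourhoods of the identity. An \emph{$A$-conjugate} of $f\in G$ is an element $afa^{-1}$ with $a\in G_A$. For the descriptive set theory that we use, see~\cite{kec}.

\section{Groups of step maps}\label{groups}

A subset $E$ of a topological group is \emph{Roelcke precompact} if for every neighbourhood $U$ of the identity there is a finite set $F$ with $E\subseteq UFU$. Such a set is coarsely bounded. The group is \emph{locally Roelcke precompact} if some neighbourhood of the identity is Roelcke precompact; see~\cite{zie}. The aim of this section is the following.

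\begin{theorem}\label{geometry}
Up to isomorphism of topological groups, $G$ depends only on $n$. It is locally Roelcke precompact, has bounded geometry, and is not locally compact. It is generated by an open coarsely bounded set, and $g\mapsto go$ is a quasi-isometry from $G$ to $\R^n$. In particular, $G$ is not coarsely bounded.
\end{theorem}

We first describe step maps in terms of order. For $A\subseteq V$ and $1\le i\le n$, let
\[
A_{[i]}=\{a_i+k: a\in A,\ k\in\Z\}.
\]
Since $V$ is generic, a point of $V_{[i]}$ has only one representation $a_i+k$. Hence, a map $\varphi$ from $A$ to a generic set induces maps $\varphi_{[i]}$ on the sets $A_{[i]}$, given by
\[
\varphi_{[i]}(a_i+k)=\varphi(a)_i+k.
\]
For an integer $m$ we have $a_i<b_i+m$ if and only if $\lfloor a_i-b_i\rfloor<m$. Therefore, \emph{$\varphi$ is a step map if and only if every $\varphi_{[i]}$ is strictly increasing}. In particular, step maps are injective. If $g\in G$, then $g_{[i]}$ is an increasing bijection of a dense subset of $\R$. It extends to an element of $\mathrm{Homeo}_{\Z}(\R)$, which we denote by the same symbol.

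If $A$ is finite and non-empty, then an \emph{$i$-gap} of $A$ is a component of $\R\setminus A_{[i]}$. It is an open interval of length at most $1$, and it is preserved by $g_{[i]}$ for every $g\in G_A$. The next lemma is the back-and-forth argument of Bonato and Janssen~\cite{bj}, without the edges of their graphs.

\begin{lemma}\label{extend}
Let $V,W\subseteq\R^n$ be generic. Every step map from a finite subset of $V$ into $W$ extends to a bijective step map from $V$ to $W$.
\end{lemma}

\begin{proof}
Any map defined on a single point is a step map, so we may assume that the domain $A$ of the given map $\varphi$ is non-empty. Let $v\in V\setminus A$. For each $i$, the number $v_i$ lies in an $i$-gap $(s_i,t_i)$ of $A$. By density, there is a point
\[
w\in W\cap\prod_{i=1}^n\bigl(\varphi_{[i]}(s_i),\varphi_{[i]}(t_i)\bigr).
\]
If we set $\varphi(v)=w$, then every $\varphi_{[i]}$ remains strictly increasing. The same argument applied to $\varphi^{-1}$ adds any given point of $W$ to the range. We alternate these two steps along enumerations of $V$ and $W$.
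\end{proof}

\begin{proof}[Proof of Theorem~\ref{geometry}]
By Lemma~\ref{extend}, any two generic sets are related by a bijective step map, which conjugates the two groups. The lemma also shows that $G$ is transitive on $V$. Further, if $A$ is finite and non-empty, then the points of $V$ in a product of gaps of $A$ form an infinite orbit of $G_A$. Hence, no $G_A$ is compact, and $G$ is not locally compact.

Let $\rho(u,v)=\lceil\|u-v\|\rceil$. This is a metric on $V$, and it is $G$-invariant because $\lceil |t|\rceil=\max\{-\lfloor t\rfloor,-\lfloor -t\rfloor\}$. The distance $\|u-v\|$ between distinct points of $V$ is never an integer, so
\[
S=\{g\in G:\|go-o\|<1\}=\{g\in G:\rho(o,go)\le1\}
\]
is a symmetric open neighbourhood of the identity.

We show that $S$ is Roelcke precompact. Fix a finite set $A\subseteq V$. To $g\in S$ associate the table of all vectors $\lfloor a-gb\rfloor$ and $\lfloor gb-a\rfloor$, where $a,b\in A$. Since
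\[
\rho(a,gb)\le\rho(a,o)+1+\rho(o,b),
\]
only finitely many tables occur. Note that $a=gb$ if and only if both of the corresponding entries vanish. Thus, if $g$ and $g'$ have the same table, then the map which fixes $A$ and sends $gb$ to $g'b$ for $b\in A$ is a well-defined step map. It extends to some $h\in G_A$, and then $g'\in hgG_A$. Hence,
\begin{equation}\label{roelcke}
S\subseteq G_AFG_A\quad\text{for some finite set }F\subseteq G.
\end{equation}
So $G$ is locally Roelcke precompact, and $S$ is coarsely bounded.

Now let $g\in G$ satisfy $go\neq o$, and let $k=\rho(o,go)$. Then $\|go-o\|<k$, so by density there are points $o=v^0,v^1,\dots,v^k=go$ of $V$ with $\|v^j-v^{j-1}\|<1$. Choose $g_j\in G$ with $g_jo=v^j$, where $g_0=1$ and $g_k=g$. Each $g_{j-1}^{-1}g_j$ lies in $S$, so $g\in S^k$. Together with the triangle inequality for $\rho$, this shows that $S$ generates $G$ and that the word length satisfies
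\begin{equation}\label{length}
\rho(o,go)\le |g|_S\le\max\{1,\rho(o,go)\}\qquad\text{for all }g\in G.
\end{equation}
As $V$ is dense, $g\mapsto go$ is a quasi-isometry to $\R^n$.

Finally, let $E\subseteq G$ be coarsely bounded. The pseudometric $\rho(go,ho)$ is continuous and left-invariant, so $Eo$ is a bounded subset of $\R^n$. It is covered by finitely many open unit balls with centres $h_1o,\dots,h_mo$, and then $E\subseteq h_1S\cup\dots\cup h_mS$. Thus, $G$ has bounded geometry.
\end{proof}

We finish the section with the tool that will be used to position finite sets. Let $A,P,Q\subseteq V$ be finite, with $A$ non-empty. We say that $P$ \emph{lies below $Q$ over $A$}, written
\[
P<_AQ,
\]
if for every $i$ and every $i$-gap $J$ of $A$, each point of $P_{[i]}\cap J$ is smaller than each point of $Q_{[i]}\cap J$. Points of $A$ play no role in this condition, and it implies that $P\cap Q\subseteq A$. For $g\in G$ it is equivalent to $gP<_{gA}gQ$.

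\begin{lemma}\label{place}
Let $A,P,Q\subseteq V$ be finite, with $A$ non-empty.
\begin{enumerate}
\item Suppose that for every $i$ and every $i$-gap $J$ of $A$ we are given a non-empty open interval $J'\subseteq J$, so that $(J+1)'=J'+1$. Then there is $g\in G_A$ with $(gP)_{[i]}\cap J\subseteq J'$ for all $i$ and $J$.
\item There is $g\in G_A$ with $gP<_AQ$.
\item If $g\in G_A$, $P<_AQ$ and $gP<_AQ$, then some element of $G_{A\cup Q}$ agrees with $g$ on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), assign to the finitely many points of $P_{[i]}\cap J$ pairwise disjoint non-empty open subintervals of $J'$, in increasing order, and do so compatibly with integer translations. For $p\in P\setminus A$, choose $\varphi(p)\in V$ in the product of the intervals assigned to $p_1,\dots,p_n$. Let $\varphi$ fix $A$. Every $\varphi_{[i]}$ is strictly increasing, so $\varphi$ extends to an element of $G_A$ by Lemma~\ref{extend}.

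For (2), apply (1) with $J'$ to the left of all points of $Q_{[i]}\cap J$.

For (3), let $\varphi$ be equal to $g$ on $P$ and to the identity on $A\cup Q$. This is well defined, since $P\cap Q\subseteq A$. The map $\varphi_{[i]}$ fixes $A_{[i]}$ and keeps the points of each $i$-gap $J$ inside $J$. It is increasing on $P_{[i]}\cap J$ and on $Q_{[i]}\cap J$, and the first set precedes the second both before and after $\varphi_{[i]}$ is applied. Hence, $\varphi$ is a step map, and Lemma~\ref{extend} applies.
\end{proof}

\section{Simplicity results}\label{simplicity}

Together with Theorem~\ref{geometry}, the following theorem solves Rosendal's problem.

\begin{theorem}\label{simple}
The group $G$ is simple. Moreover, for every $g\ne1$, the products of sixteen conjugates of $g$ and $g^{-1}$ form a neighbourhood of the identity.
\end{theorem}

The theorem determines the conjugation-invariant geometry of $G$. Recall that a \emph{quasimorphism} is a function $q$ on a group for which $q(gh)-q(g)-q(h)$ is bounded, and that it is \emph{homogeneous} if $q(g^m)=mq(g)$ for all $m\in\Z$. Homogeneous quasimorphisms are constant on conjugacy classes, and every quasimorphism is at bounded distance from a homogeneous one; see~\cite{cal}. The translation numbers
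\[
\tau_i(g)=\lim_{m\to\infty}\frac{g_{[i]}^m(0)}{m}
\]
are homogeneous quasimorphisms on $G$, and $\tau=(\tau_1,\dots,\tau_n)$ satisfies $\|\tau(g)-(go-o)\|\le1$.

\begin{corollary}\label{norm}
Let $g\neq1$, and let $C$ be the set of conjugates of $g$ and $g^{-1}$. Then $G$ with the word metric of $C$ is quasi-isometric to $\R^n$. The functions $\tau_1,\dots,\tau_n$ form a basis of the space of all real-valued homogeneous quasimorphisms on $G$.
\end{corollary}

In particular, the groups $G_n$ are pairwise non-isomorphic as abstract groups.

An element of $G$ is \emph{aperiodic} if it has no finite orbit on $V$. The proof of Theorem~\ref{simple} rests on two lemmas about such elements. The first says that, after conjugation, an aperiodic element moves a given finite set below itself.

\begin{lemma}\label{move}
Let $f\in G$ be aperiodic, let $A,P\subseteq V$ be finite with $A$ non-empty, and let $D=A\cup fA$.
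\begin{enumerate}
\item There is a $D$-conjugate $f'$ of $f$ with $f'P<_DP$.
\item If $P\cap A=\emptyset$ and $P<_AfA$, then there is a $D$-conjugate $f'$ of $f$ with $f'P<_{fA}A\cup P$.
\end{enumerate}
Every $D$-conjugate of $f$ agrees with $f$ on $A$.
\end{lemma}

\begin{proof}
The last assertion holds because the conjugating element fixes both $A$ and $fA$.

The \emph{height} of $v\in D$ is the largest $k$ such that $v,f^{-1}v,\dots,f^{-(k-1)}v$ all lie in $D$. It is finite since $f$ is aperiodic. Let $m$ be the largest height. We give the points $v_i+\ell$ of $D_{[i]}$, where $\ell\in\Z$, the height of $v$. If $e\in D_{[i]}$ has height $k$ and $f_{[i]}(e)\in D_{[i]}$, then $f_{[i]}(e)$ has height $k+1$. Fix $\eta>0$ smaller than the length of every gap of $D\cup fD$, in every coordinate. Each of the conditions below is invariant under integer translation of $e$, so it amounts to finitely many inequalities.

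For (1), choose $\delta_1,\delta_2,\dots,\delta_{m+1}\in(0,\eta)$, in this order, so that
\begin{equation}\label{right}
f_{[i]}(e)-\eta<f_{[i]}(e-\delta_k)\quad\text{and}\quad f_{[i]}(e-\delta_k/2)<f_{[i]}(e)-\delta_{k+1}
\end{equation}
for all $i$ and all $e\in D_{[i]}$ of height $k$. To an $i$-gap $J$ of $D$ whose right endpoint $e$ has height $k$, assign $J'=(e-\delta_k,e-\delta_k/2)$. Let $b\in G_D$ be given by Lemma~\ref{place}(1). We claim that $fbP<_DbP$. It is enough to show that if $t\in(bP)_{[i]}$ and $f_{[i]}(t)$ lies in an $i$-gap $I$ of $D$, then $f_{[i]}(t)$ is to the left of $I'$.

By the choice of $\eta$, every point of $(fD)_{[i]}\cap I$ is to the left of $I'$. This settles the case $t\in D_{[i]}$. Otherwise, $t\in(e-\delta_k,e-\delta_k/2)$ for some $e\in D_{[i]}$ of height $k$, and (\ref{right}) gives
\[
f_{[i]}(e)-\eta<f_{[i]}(t)<f_{[i]}(e)-\delta_{k+1}.
\]
The interval $(f_{[i]}(e)-\eta,f_{[i]}(e))$ contains no point of $D_{[i]}$. If $f_{[i]}(e)\notin D_{[i]}$, then $f_{[i]}(e)$ lies in $I$ to the left of $I'$, and so does $f_{[i]}(t)$. If $f_{[i]}(e)\in D_{[i]}$, then it is the right endpoint of $I$ and has height $k+1$, so again $f_{[i]}(t)$ is to the left of $I'$. This proves the claim, and $f'=b^{-1}fb$ is as required.

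For (2), choose $\delta_{m+1},\delta_m,\dots,\delta_1\in(0,\eta)$, now in the reverse order, so that
\begin{equation}\label{left}
f_{[i]}(e+\delta_k)<f_{[i]}(e)+\delta_{k+1}/2
\end{equation}
for all $i$ and all $e\in D_{[i]}$ of height $k$. To an $i$-gap $J$ of $D$ whose left endpoint $e$ has height $k$, assign $J'=(e+\delta_k/2,e+\delta_k)$, and let $b\in G_D$ be given by Lemma~\ref{place}(1).

The hypotheses imply that $P\cap D=\emptyset$, and that every point of $P_{[i]}$ lies in an $i$-gap of $D$ whose left endpoint belongs to $A_{[i]}$. Hence, each $t\in(bP)_{[i]}$ lies in $(e,e+\delta_k)$ for some $e\in A_{[i]}$ of height $k$. The point $f_{[i]}(e)$ belongs to $(fA)_{[i]}$ and has height $k+1$. By (\ref{left}),
\[
f_{[i]}(t)\in\bigl(f_{[i]}(e),\,f_{[i]}(e)+\delta_{k+1}/2\bigr).
\]
This interval is an initial segment of an $i$-gap of $fA$, and it contains no point of $(D\cup bP)_{[i]}$. Thus, $fbP<_{fA}A\cup bP$, and we take $f'=b^{-1}fb$.
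\end{proof}

The second lemma is the key step. Its use of four factors and five finite sets follows Tent and Ziegler~\cite{tz}, with the asymmetric relation $<_A$ in place of their independence relation.

\begin{lemma}\label{four}
Let $f_1,f_2,f_3,f_4\in G$ be aperiodic, and let $X\subseteq V$ be finite and non-empty. The set of products $f_4'f_3'f_2'f_1'$, where each $f_j'$ is an $X$-conjugate of $f_j$, is dense in some non-empty open subset of $G$.
\end{lemma}

\begin{proof}
Let
\[
Y_2=f_2X\cup f_3^{-1}X,\qquad Y_1=f_2^{-1}Y_2,\qquad Y_3=f_3Y_2.
\]
Then $X\subseteq Y_1\cap Y_3$. Every conjugating element used below fixes $Y_1$ or $Y_3$ pointwise, and so it fixes $X$ pointwise.

If $a\in G_{Y_1}$, then $(af_1a^{-1})^{-1}Y_1=af_1^{-1}Y_1$. By Lemma~\ref{place}(2), we may therefore replace $f_1$ by a $Y_1$-conjugate, and in the same way $f_4$ by a $Y_3$-conjugate, so that the sets $Y_0=f_1^{-1}Y_1$ and $Y_4=f_4Y_3$ satisfy
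\begin{equation}\label{outer}
Y_0<_{Y_1}Y_2\quad\text{and}\quad Y_4<_{Y_3}Y_2.
\end{equation}
We now have $f_jY_{j-1}=Y_j$ for $1\le j\le4$.

Consider the non-empty open set of all $w\in G$ which agree with $f_4f_3f_2f_1$ on $Y_0$. Fix such a $w$, and a finite set $P\subseteq V\setminus Y_0$. It suffices to find $(Y_{j-1}\cup Y_j)$-conjugates $f_j'$ of $f_j$ whose product agrees with $w$ on $P$. Indeed, each such $f_j'$ agrees with $f_j$ on $Y_{j-1}$, so the product also agrees with $w$ on $Y_0$. We choose the outer factors first.

\begin{claim}\label{c1}
We may choose $f_1'$ and $f_4'$ so that $Q=f_1'P$ and $Q'=(f_4')^{-1}wP$ satisfy
\[
Q\cap Y_1=\emptyset,\qquad Q<_{Y_1}Y_2,\qquad Q'\cap Y_3=\emptyset,\qquad Q'<_{Y_3}Y_2.
\]
\end{claim}

\begin{claim}\label{c2}
Given $f_1'$ and $f_4'$ as in Claim~\ref{c1}, we may choose $f_2'$ and $f_3'$ so that $f_4'f_3'f_2'f_1'$ agrees with $w$ on $P$.
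\end{claim}

We prove Claim~\ref{c1}. Let $D=Y_0\cup Y_1$. By Lemma~\ref{move}(1), there is a $D$-conjugate $h_1$ of $f_1$ with $h_1P<_DP$. By Lemma~\ref{place}(2), there is $c\in G_D$ with $ch_1P<_DP\cup Y_2$. By Lemma~\ref{place}(3), some $a_1\in G_{D\cup P}$ agrees with $c$ on $h_1P$. Let $f_1'=a_1h_1a_1^{-1}$. Then $Q=ch_1P$, and so
\begin{equation}\label{QD}
Q<_DY_2.
\end{equation}
Since $f_1'Y_0=Y_1$ and $P\cap Y_0=\emptyset$, we have $Q\cap Y_1=\emptyset$.

Suppose that $s\in(Y_2)_{[i]}$ and $t\in Q_{[i]}$ lie in the same $i$-gap $J$ of $Y_1$, and that $s\le t$. By (\ref{outer}), all points of $(Y_0)_{[i]}\cap J$ are smaller than $s$. Hence, $[s,t]$ is contained in an $i$-gap of $D$, which contradicts (\ref{QD}). Thus, $Q<_{Y_1}Y_2$. The same argument, applied to $f_4^{-1}$, $Y_4$, $Y_3$ and $wP$ in place of $f_1$, $Y_0$, $Y_1$ and $P$, supplies $f_4'$. Here we use that $wY_0=Y_4$, so that $wP\cap Y_4=\emptyset$.

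\smallskip

We now prove Claim~\ref{c2}. Apply Lemma~\ref{move}(2) to $f_2$, $Y_1$ and $Q$, and then to $f_3^{-1}$, $Y_3$ and $Q'$. We obtain a $(Y_1\cup Y_2)$-conjugate $h_2$ of $f_2$ and a $(Y_2\cup Y_3)$-conjugate $h_3$ of $f_3$ such that $R=h_2Q$ and $R'=h_3^{-1}Q'$ satisfy
\[
R<_{Y_2}Y_1\cup Q\quad\text{and}\quad R'<_{Y_2}Y_3\cup Q'.
\]
The element
\[
u=h_3^{-1}(f_4')^{-1}\,w\,(f_1')^{-1}h_2^{-1}
\]
maps $R$ onto $R'$. It lies in $G_{Y_2}$, because $w$ agrees with $f_4'h_3h_2f_1'$ on $Y_0$. By Lemma~\ref{place}(2), there is $c\in G_{Y_2}$ with
\[
cR<_{Y_2}Y_1\cup Q\cup Y_3\cup Q'.
\]
By Lemma~\ref{place}(3), some $a_2\in G_{Y_1\cup Y_2\cup Q}$ agrees with $c$ on $R$. Since $cu^{-1}R'=cR$, the same lemma gives $a_3\in G_{Y_2\cup Y_3\cup Q'}$ which agrees with $cu^{-1}$ on $R'$. Let $f_2'=a_2h_2a_2^{-1}$ and $f_3'=a_3h_3a_3^{-1}$.

Fix $p\in P$, and let $r=h_2f_1'p\in R$. As $a_2$ fixes $f_1'p\in Q$, we have $f_2'f_1'p=a_2r=cr$. Further, $a_3^{-1}cr=ur$, and $h_3ur=(f_4')^{-1}wp$ lies in $Q'$ and so is fixed by $a_3$. Therefore,
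\[
f_3'f_2'f_1'p=a_3h_3ur=(f_4')^{-1}wp.
\]
This proves Claim~\ref{c2}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Let $g\ne1$. We first find an aperiodic element. Replacing $g$ by $g^{-1}$ if necessary, we may choose $v\in V$ with $(gv)_1>v_1$. The vector $k=\lfloor gv-v\rfloor$ has $k_1\ge0$. Given $x\in V$, choose $y\in V$ in the box $x+k+(1/2,1)^n$. The map sending $v$ to $x$ and $gv$ to $y$ is a step map, so by Lemma~\ref{extend} some conjugate of $g$ sends $x$ to $y$. Using this twice, we obtain a product $f$ of two conjugates of $g$ with $(fo)_1>o_1+1$. For $t\in[o_1,o_1+1]$ we have $f_{[1]}(t)\ge f_{[1]}(o_1)>t$, and so $f_{[1]}(t)>t$ for all real $t$. Hence, $f$ is aperiodic.

Define the continuous map $\Phi:G^4\to G$ by
\[
\Phi(h_1,h_2,h_3,h_4)=(h_4fh_4^{-1})(h_3fh_3^{-1})(h_2fh_2^{-1})(h_1fh_1^{-1}).
\]
Every non-empty open subset of $G^4$ contains a set $G_Xh_1\times\dots\times G_Xh_4$ with $X$ finite and non-empty. By Lemma~\ref{four}, its image under $\Phi$ is somewhere dense. It follows that the preimage of a closed nowhere dense set is closed and nowhere dense. By the Baire category theorem, $E=\Phi(G^4)$ is not meagre. As $E$ is analytic, it has the Baire property, so $EE^{-1}$ is a neighbourhood of the identity by Pettis's theorem; see \cite[Theorems 21.6 and 9.9]{kec}. Each element of $EE^{-1}$ is a product of sixteen conjugates of $g$ and $g^{-1}$. This proves the second assertion.

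Let $N$ be the normal closure of $g$. We have shown that $G_A\subseteq N$ for some finite non-empty set $A$. Choose $A$ of least size, and suppose that $|A|\ge2$. Fix $a\in A$, let $B=A\setminus\{a\}$, and let $h\in G_B$. By Lemma~\ref{place}(2), there is $c\in G_B$ with $\{ca\}<_B\{a,ha\}$. For each $i$, the numbers $a_i$ and $(ha)_i$ lie in the same $i$-gap of $B$, above the only point of $\{ca\}_{[i]}$ in that gap. So they lie in the same $i$-gap of $B\cup\{ca\}=cA$. By Lemma~\ref{extend}, some element $h'$ of $G_{cA}=cG_Ac^{-1}\subseteq N$ sends $ha$ to $a$. Then $h'h\in G_A$, and so $h\in N$. Thus, $G_B\subseteq N$, contrary to the choice of $A$.

Hence, $|A|=1$, and as $G$ is transitive, $N$ contains the stabilizer of every point. Let $s\in S$. Since $\|so-o\|<1$, there is $z\in V$ such that $o$ and $so$ both lie in $z+(0,1)^n$. Some element $h$ fixing $z$ sends $so$ to $o$. Then $h$ and $hs$ lie in $N$, and so does $s$. As $S$ generates $G$, we conclude that $N=G$.
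\end{proof}

\begin{proof}[Proof of Corollary~\ref{norm}]
The functions $g_{[i]}(t)-t$ are continuous and periodic, so $\rho(v,gv)$ is bounded independently of $v\in V$. Since $\rho(o,hgh^{-1}o)=\rho(h^{-1}o,gh^{-1}o)$, it follows from (\ref{length}) that $|\cdot|_S$ is bounded on $C$. Conversely, by Theorem~\ref{simple}, the set $C$ generates $G$ and $|\cdot|_C$ is bounded on some $G_A$. By (\ref{roelcke}), it is bounded on $S$. The two word metrics are therefore bi-Lipschitz equivalent, and the first assertion follows from Theorem~\ref{geometry}.

Every point of $\R^n$ is within distance $2$ of $\tau(G)$, so we may choose $t_1,\dots,t_n\in G$ such that $\tau(t_1),\dots,\tau(t_n)$ is a basis of $\R^n$. In particular, the $\tau_i$ are linearly independent. Let $q$ be a homogeneous quasimorphism. After subtracting a linear combination of the $\tau_i$, we may assume that $q(t_j)=0$ for all $j$. Every $x\in G$ can be written as
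\[
x=t_1^{m_1}\cdots t_n^{m_n}h,
\]
where $m_j\in\Z$ and $\|\tau(h)\|$ is bounded independently of $x$. Then $|h|_C$ is bounded as well. Since $q$ takes only the values $\pm q(g)$ on $C$, it follows that $q(h)$, and hence $q(x)$, is bounded. A bounded homogeneous function is zero.
\end{proof}

\section{Non-embedding results for locally compact groups}\label{lc}

One might try to produce simple Polish groups of bounded geometry by giving a finer topology to a subgroup of a simple locally compact group. The groups $G_n$ do not arise in this way. Call a homomorphism from a Polish group to a locally compact group \emph{controlled} if it maps coarsely bounded sets to relatively compact sets. It is not required to be continuous.

\begin{theorem}\label{nolc}
Every continuous homomorphism, and every controlled homomorphism, from $G_n$ to a locally compact group is trivial.
\end{theorem}

The next theorem shows that no further quasi-isometry types can be reached by simple groups of bounded geometry with this property.

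\begin{theorem}\label{converse}
Let $G$ be a simple Polish group of bounded geometry which is generated by a coarsely bounded set. Then either $G$ has an injective controlled homomorphism to a locally compact group, or $G$ is quasi-isometric to $\R^k$ for some $k\ge0$.
\end{theorem}

Theorems~\ref{geometry}, \ref{simple}, \ref{nolc} and~\ref{converse} combine to give a classification.

\begin{corollary}
Consider the simple Polish groups of bounded geometry which are generated by a coarsely bounded set, are not coarsely bounded, and have no non-trivial controlled homomorphism to a locally compact group. Their quasi-isometry types are exactly those of the spaces $\R^n$ with $n\ge1$.
\end{corollary}

For the proof of Theorem~\ref{nolc}, we make use of the freedom in the choice of $V$.

\begin{lemma}\label{powers}
There is a generic set $V\subseteq\R^n$ containing $0$ such that, in the corresponding group $G_n$, the stabilizer of $0$ contains an element $t\ne1$ which is conjugate in that stabilizer to $t^k$ for every $k\ge1$.
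\end{lemma}

\begin{proof}
Let $\Gamma$ be the countable group of maps $x\mapsto\alpha x+\beta$ of $\R$, where $\alpha,\beta\in\Q$ and $\alpha>0$. Transport its action to $(0,1)$ by an increasing homeomorphism. Extend this to an action on $\R$ which fixes the integers and commutes with integer translations. If $\gamma\ne1$, then $\gamma s-s$ is an integer only when $\gamma s=s$, and this happens for only countably many $s$. Let $\Gamma$ act diagonally on $\R^n$.

We build $V$ as a union of orbits, starting from $\{0\}$ and running through an enumeration of the open boxes with rational corners. Let $W$ be the countable $\Gamma$-invariant set constructed so far. In the next box, choose a point $v$ such that for each $i$, the number $v_i$ is fixed by no $\gamma\ne1$, and is not congruent modulo $\Z$ to $w_i$ for any $w\in W$. This excludes only countably many values of each coordinate. Add $\Gamma v$ to $W$. No two points of the enlarged set have an integer difference in any coordinate.

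The resulting set $V$ is generic, and $\Gamma$ acts faithfully on it by step maps fixing $0$. Let $t\in\Gamma$ be the map $x\mapsto x+1$. It is conjugated to $t^k$ by $x\mapsto kx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nolc}]
Take $V$ and $t$ from Lemma~\ref{powers}, let $o=0$, and let $\Sigma\subseteq S$ be the stabilizer of $o$ in $G=G_n$. Let $\varphi$ be a homomorphism from $G$ to a locally compact group. If $\varphi$ is controlled, then $\varphi(\Sigma)$ is relatively compact. If $\varphi$ is continuous, then $\varphi(G_A)$ is relatively compact for some finite $A$, and the same conclusion follows from (\ref{roelcke}). In both cases, the closure $K$ of $\varphi(\Sigma)$ is a compact group.

Let $\pi$ be a finite-dimensional unitary representation of $K$. The matrix $\pi(\varphi(t))$ is conjugate to each of its positive powers, so its eigenvalues are roots of unity. One of these powers is then the identity, and hence so is $\pi(\varphi(t))$. By the Peter--Weyl theorem, $\varphi(t)=1$. The kernel of $\varphi$ is non-trivial, so it equals $G$ by Theorem~\ref{simple}.
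\end{proof}

The proof of Theorem~\ref{converse} uses three known results. An \emph{approximate subgroup} is a symmetric subset $\Lambda$ of a group, containing $1$, such that $\Lambda^2$ is covered by finitely many left translates of $\Lambda$.

\begin{itemize}
\item[($i$)] (Hrushovski \cite[Theorem 4.2]{hru}.) Let $G$ be a group generated by an approximate subgroup $\Lambda$. Then there are a locally compact group $H$, a compact conjugation-invariant set $K\subseteq H$, and a map $f:G\to H$ with $f(xy)\in f(x)f(y)K$ for all $x,y\in G$, such that each $f(\Lambda^j)$ is relatively compact, and the preimage of each compact set is contained in some $\Lambda^j$.
\item[($ii$)] (See Cornulier \cite[Section 2]{cor}; the totally disconnected case is due to Trofimov~\cite{tro}.) In a compactly generated locally compact group, the elements with relatively compact conjugacy class form a closed subgroup.
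\item[($iii$)] (See Grosser and Moskowitz~\cite{gm}.) A compactly generated locally compact group in which every conjugacy class is relatively compact has a compact normal subgroup with quotient isomorphic to $\R^a\times\Z^b$ for some $a,b\ge0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{converse}]
Choose a symmetric coarsely bounded generating set $\Lambda$ which contains $1$ and a set $B$ as in the definition of bounded geometry. Products of coarsely bounded sets are coarsely bounded. Hence, $\Lambda$ is an approximate subgroup, and a subset of $G$ is coarsely bounded if and only if it lies in some $\Lambda^j$. Let $H$, $K$ and $f$ be given by ($i$). Then a set $E\subseteq G$ is coarsely bounded if and only if $f(E)$ is relatively compact.

Let $L$ be the closure of the subgroup generated by $K$. It is normal in $H$, and $f$ induces a controlled homomorphism from $G$ to the locally compact group $H/L$. If this homomorphism is injective, then we are done. Otherwise it is trivial, since $G$ is simple, and so $f(G)\subseteq L$.

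The group $L$ is generated by $K$ together with any compact neighbourhood of $1$ in $L$. The elements of $K$ have relatively compact conjugacy classes, so by ($ii$) all conjugacy classes of $L$ are relatively compact. By ($iii$), there is a proper continuous homomorphism $\pi:L\to\R^{a+b}$. The map $\pi\circ f$ is a quasimorphism. Let $q:G\to\R^{a+b}$ be the homogeneous quasimorphism at bounded distance from it. A set $E\subseteq G$ is coarsely bounded if and only if $q(E)$ is bounded, and $q(y)-q(x)$ differs from $q(x^{-1}y)$ by a bounded amount. Hence, $q$ is a coarse embedding.

Let $W$ be the linear span of $q(G)$, and choose a basis $q(g_1),\dots,q(g_k)$ of $W$. For integers $m_1,\dots,m_k$, the point $q(g_1^{m_1}\cdots g_k^{m_k})$ is at uniformly bounded distance from $\sum_j m_jq(g_j)$. Thus, every point of $W$ is at uniformly bounded distance from $q(G)$, and $q$ is a coarse equivalence from $G$ to $W$. A coarse equivalence between a word metric and a normed space is a quasi-isometry, as both are large-scale geodesic. Therefore, $G$ is quasi-isometric to $\R^k$.
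\end{proof}

\end{document}
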